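# The inverse problem and Matzat's conjecture in parameterized differential Galois theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a differentially closed field of characteristic zero with finitely many commuting derivations. We characterize the parameterized differential Galois groups over $K(x)$ by an intrinsic group-theoretic condition. We also determine the absolute parameterized differential Galois group of $K(x)$: it is free on $|K|$ generators. For fields that are not differentially closed we prove a general realization theorem. It determines exactly which linear algebraic groups occur over $k((t))(x)$, and which connected ones occur over $\mathbb Q(t)(x)$.

## 1. Introduction

Let $K$ be a field of characteristic zero with commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$, $m\ge1$, and field of constants $C$. Put $F=K(x)$, with $\partial=d/dx$ and $\delta_i x=0$. The parameterized Picard–Vessiot (PPV) theory of Cassidy and Singer [CS] attaches a linear differential algebraic group (LDAG) over $K$ to a system $\partial Y=AY$ over $F$. The inverse problem asks which LDAGs arise.

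### Previous results

An LDAG over a differentially closed field is called a *DFGG* if it has a finitely generated Kolchin-dense subgroup.

- If $K$ is a universal differential field, the PPV groups over $F$ are exactly the DFGGs (Mitschi–Singer [MS], Dreyfus [Dr]).
- The problem of characterizing DFGGs by their structure is posed in [MOS1, §2.3]. It has been solved for linear algebraic groups (Singer [Si]), for groups with constant reductive quotient, and for reductive groups (Minchenko–Ovchinnikov–Singer [MOS1, MOS2]). Singer asked whether his realization theorem for algebraic groups holds when $K$ is only differentially closed, or only algebraically closed [Si, §3].
- For $K=k((t))$, Bachmayr [Ba] realized the groups generated by finitely many subgroups of three special types, including all connected semisimple algebraic groups. She also showed that over an algebraically closed $K$, a group densely generated by one rational point can fail to occur.
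- Without parameters, the absolute differential Galois group of $K(x)$ is a free proalgebraic group when $K$ is algebraically closed. This is Matzat's conjecture. It was proved by Bachmayr–Harbater–Hartmann–Wibmer [BHHW] in infinite transcendence degree, and by Feng–Wibmer [FW] in general. I know of no earlier parameterized analogue.

### New results

Below, $H^1(G,V)$ is the $K$-space of crossed homomorphisms $G\to V$ given by differential polynomial functions, modulo the principal ones.

**Theorem A.** *Let $K$ be differentially closed and let $G\subset \mathrm{GL}_n$ be an LDAG. The following are equivalent.*

1. *$G$ is a PPV group over $K(x)$.*
2. *$G$ is a DFGG.*
3. *$\dim H^1(G,V)<\infty$ for every composition factor $V$ of the conjugation representation of $G$ on $\mathfrak{gl}_n$.*

*If $m=1$, they are also equivalent to:*

4. *$G$ has no quotient $K^d\rtimes \mathbf R(C)$, where $d\ge1$ and $\mathbf R\subset\mathrm{GL}_d$ is an algebraic group over $C$ acting irreducibly.*

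The obstructions $K$ and $K\rtimes C^\times$ found in [CS, Si] are cases of (4) with $d=1$.

**Theorem B (parameterized Matzat conjecture).** *Let $K$ be differentially closed. The PPV group of the family of all linear differential equations over $K(x)$ is the free pro-differential-algebraic group on a set of cardinality $|K|$.*

*Moreover, let $E/K(x)$ be a PPV extension with group $H$, and let $G\to H$ be a surjection of LDAGs. Then $E$ lies in a PPV extension with group $G$ inducing this surjection if and only if $G$ satisfies the conditions of Theorem A.*

A field is *large* if every curve over it with a smooth rational point has infinitely many rational points. Algebraically closed fields and all fields $k((t))$ are large.

**Theorem C.** *Let $K$ be any $\Delta$-field of characteristic zero.*

1. *Let $G$ be a connected LDAG over $K$ satisfying condition (3) of Theorem A. If the $K$-points of $\operatorname{Lie}(G)$ are Kolchin dense in $\operatorname{Lie}(G)$, then $G$ is a PPV group over $K(x)$.*
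2. *Suppose $\delta_1,\dots,\delta_m$ are linearly independent on $K$. Let $G$ be a linear algebraic group over $K$, and assume that $G$ is connected or that $K$ is large. Then $G$ is a PPV group over $K(x)$ if and only if $G^\circ$ is perfect.*

Part (2) answers Singer's question. For subgroups of $\mathbb G_a$ and $\mathbb G_m$, the density condition in part (1) is the one that Bachmayr proved necessary over algebraically closed ordinary differential fields [Ba, Theorem 2.8]. Her Example 2.5 shows that Theorem B fails for general algebraically closed $K$. We do not classify all LDAGs over arbitrary $K$, and Theorem C does not cover every non-algebraic group realized in [Ba].

The main observation is that condition (3) makes Kolchin density detectable on one finite prolongation. The Frattini argument behind it, and the division of embedding problems by the type of the kernel, go back to Kovacic [Kov]. Deducing freeness from embedding problems is Iwasawa's method, also used in [BHHW].

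## 2. Conventions and quoted results

A *$\Delta$-group* (pro-differential-algebraic group) is an affine group scheme $G$ over $K$ whose Hopf algebra $\mathcal O(G)$ is a $\Delta$-$K$-algebra, with structure maps commuting with $\Delta$. It is an LDAG if $\mathcal O(G)$ is finitely generated as a $\Delta$-algebra. For a $\Delta$-algebra $R$, we write $G(R)$ for the group of $\Delta$-algebra maps $\mathcal O(G)\to R$.

We distinguish *$\Delta$-homomorphisms* from *algebraic homomorphisms*, which are homomorphisms of the underlying group schemes. Kernels, images, quotients and fibre products are formed on the underlying schemes. They inherit $\Delta$-structures when the data are compatible with $\Delta$. "Surjective" means injective on coordinate rings. Representations are finite-dimensional $\mathcal O(G)$-comodules, that is, the usual differential representations. We write $Z^i$ and $H^i$ for Hochschild cocycles and cohomology.

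Every LDAG embeds in some $\mathrm{GL}_n$, its closed $\Delta$-subgroups satisfy the descending chain condition, and its $\Delta$-quotients are LDAGs. If $K$ is differentially closed, $G(K)$ is dense in the scheme $G$, and surjections of LDAGs are surjective on $K$-points [Ca1]. In that case we identify an LDAG with its group of $K$-points.

**Prolongations.** For a matrix $g$ put
$$j_s(g)=\sum_{|\nu|\le s}\delta^\nu(g)\,\tau^\nu/\nu!\pmod{(\tau_1,\dots,\tau_m)^{s+1}},$$
regarded as a larger matrix in the usual way. For $G\subset\mathrm{GL}_n$, the map $j_s$ is an algebraic homomorphism onto an ordinary algebraic group $G_s$. Its kernel $G^{(s)}$ is pro-unipotent, and $G=\varprojlim G_s$ as a scheme. The maps $\operatorname{Lie}(G)\to\operatorname{Lie}(G_s)$ are surjective.

If $G$ is the PPV group of $\partial Y=AY$, then $G_s$ is the ordinary differential Galois group of $j_s(A)$. Indeed, the PPV ring is the union of the Picard–Vessiot rings generated by the $j_s(Y)$. Both kinds of Galois group commute with extension of $K$. Over differentially closed $K$, PPV extensions exist and are unique [CS].

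We use the following results for $K$ differentially closed.

**(F1)** (Cassidy [Ca2, Theorems 15 and 19].) A Zariski-dense closed $\Delta$-subgroup of a product $\prod\mathbf S_i(K)$ of adjoint simple Chevalley groups is conjugate to $\prod\mathbf S_i(K^{E_i})$. Here $K^{E_i}$ is the field of constants of a Lie subspace $E_i\subset K\Delta$.

The group $\mathbf S(K^E)$ is simple as an abstract group. It is its own normalizer in $\mathbf S(K)$: if $g$ normalizes it and $D\in E$, then $g^{-1}Dg\in\operatorname{Lie}\mathbf S$ centralizes it, so $Dg=0$. In particular, (F1) needs no connectedness hypothesis.

**(F2)** [MOS2, Lemma 2.14]. The groups in (F1), and the groups $\mathbf T(C)$ for split tori $\mathbf T$, are DFGGs.

**(F3)** [Si, Proposition 3.2]. A linear algebraic group is a DFGG if and only if its identity component is perfect.

**(F4)** [BHHW, Theorem 5.6]. The ordinary absolute differential Galois group of $K(x)$ is a free proalgebraic group on a set of cardinality $|K|$. Thus its homomorphisms to an algebraic group correspond to maps on a basis that send almost all basis elements to $1$.

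## 3. Finite generation

Call an LDAG *$H^1$-finite* if $H^1(G,V)$ is finite-dimensional for every representation $V$.

**Proposition 3.1.** *Let $K$ be arbitrary and let $G\subset\mathrm{GL}_n$ be an LDAG.*

(a) *$G$ is $H^1$-finite if and only if it satisfies condition (3) of Theorem A. This property is unchanged by extension of $K$.*

(b) *If $G$ is $H^1$-finite, there is an $s$ such that every closed subgroup scheme $B\subset G$ with $j_s(B)=G_s$ equals $G$.*

(c) *If $K$ is differentially closed, $G$ is $H^1$-finite if and only if it is a DFGG.*

*Proof.* (a) Let $U$ be the preimage in the scheme $G$ of the unipotent radical of $G_0$. Then $U$ is pro-unipotent and $G/U$ is linearly reductive. The abelianization $U^{ab}$ is therefore a product of simple $G/U$-modules. The group $U$ acts trivially on any simple $V$, so inflation and restriction give
$$H^1(G,V)\cong\operatorname{Hom}_G(U^{ab},V).\tag{1}$$

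The space $\operatorname{Lie}(G_s)$ is a submodule of $\mathfrak{gl}_n[\tau]/(\tau)^{s+1}$, which is an iterated extension of copies of $\mathfrak{gl}_n$. Hence only the finitely many composition factors of $\mathfrak{gl}_n$ occur in $U^{ab}$. By (1), condition (3) is equivalent to $\dim U^{ab}<\infty$. This in turn gives finiteness for all simple $V$, and then for all $V$ by induction on length. The formation of $U^{ab}$ commutes with extension of $K$.

(b) As $U^{ab}$ is finite-dimensional, $U\to U^{ab}$ kills some $G^{(s)}$. Suppose $BG^{(s)}=G$. Then $B\cap U$ maps onto $U^{ab}$. It therefore maps onto each nilpotent group $U/G^{(r)}$. So $B\supset U$, and $B=G$.

(c) A cocycle on a DFGG is determined by its values on finitely many generators, so a DFGG is $H^1$-finite.

Conversely, take $s$ as in (b). Choose a finitely generated $\Gamma\subset G(K)$ for which the Zariski closure of $j_s(\Gamma)$ has maximal dimension, and let $\mathbf M$ be the identity component of that closure. By maximality, every $j_s(g)$ normalizes $\mathbf M$ and has finite order modulo $\mathbf M$. So the image $Q$ of $G(K)$ in $G_s/\mathbf M$ is a torsion LDAG.

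As in [MOS1], $Q$ is finite. Indeed, $Q^\circ$ is commutative by the Jordan–Schur theorem. Being torsion, it is conjugate to a connected closed subgroup of some $(C^\times)^k$, and such a torsion subgroup is trivial. After adding finitely many elements to $\Gamma$, the group $j_s(\Gamma)$ is thus dense in $G_s$. Now apply (b). ∎

The proof also shows that an affine group scheme of finite type has finite-dimensional $Z^1$ in every representation.

**Proposition 3.2.** *Let $K$ be differentially closed and $\Delta=\{\delta\}$. Then $G$ is $H^1$-finite if and only if it satisfies condition (4) of Theorem A.*

*Proof.* On $K^d\rtimes\mathbf R(C)$, the maps $(v,r)\mapsto\delta^iv$ are linearly independent cocycles. This proves one direction.

For the other, let $\rho:G\to\mathrm{GL}(V)$ be simple with $H^1(G,V)$ infinite-dimensional.

For a representation $W$ with a chosen basis, the full prolongation $j_\infty$ identifies the scheme underlying the vector $\Delta$-group $W$ with $W[[\tau]]$. Put $\nabla=\partial_\tau-\delta$, where $\delta$ acts on coefficients. A linear differential form $\ell$ satisfies
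$$(\delta\ell)(X)=\delta(\ell(X))+\ell(\nabla X),\qquad X\in W[[\tau]].\tag{2}$$
So a $G$-stable closed $\Delta$-subgroup of $W$ gives a $\tau$-adically closed subspace $M$ stable under $G$ and $\nabla$. Let $k_s(M)$ be the submodule of $W$ formed by the coefficients of $\tau^s$ in $M\cap\tau^sW[[\tau]]$. Applying $\nabla$ shows that $k_{s+1}(M)\subset k_s(M)$. Consequently:

$(*)$ *If $W$ is simple, then $M$ is finite-dimensional or equals $W[[\tau]]$.*

*Step 1: $\rho$ is conjugate to a constant representation.* By (1), there is an infinite-dimensional space of continuous $G$-maps $\operatorname{Lie}U\to V$. Filter $\operatorname{Lie}G$, and with it $\operatorname{Lie}U$, by a composition series of $\mathfrak{gl}_n$. The subspace $\operatorname{Lie}U$ is closed of finite codimension. By $(*)$, each of its graded pieces is either finite-dimensional or contains some $\tau^kW[[\tau]]\cong W[[\tau]]$ with finite codimension, where $W$ is simple.

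Hence, for some simple $W$, the space of equivariant differential operators $W\to V$ is infinite-dimensional. Choose one, $\sum_{i\le s}P_i\delta^i$, of order $s\ge1$. Its leading coefficient is a $G$-isomorphism, so we may assume $W=V$ and $P_s=1$. Comparing coefficients of $\delta^{s-1}$ gives
$$s\,\delta(\rho(g))+P_{s-1}\rho(g)=\rho(g)P_{s-1}.$$
So $\rho(G)$ commutes with $\delta+P_{s-1}/s$. In a basis of $V$ killed by this operator, $\rho(G)=\mathbf R(C)$, with $\mathbf R$ acting irreducibly on $V=K^d$.

*Step 2: the quotient.* Now $\delta$ acts on $Z^1(G,V)$. Let $\mathfrak L\subset\mathfrak{gl}_n[[\tau]]$ be the Lie algebra of the scheme $G$. Say that a cocycle $c$ has order $s$ if $dc$ vanishes on $\mathfrak L\cap\tau^{s+1}\mathfrak{gl}_n[[\tau]]$ but not on $\mathfrak L\cap\tau^s\mathfrak{gl}_n[[\tau]]$.

Each $Z^1(G_s,V)$ is finite-dimensional, so the orders are unbounded. Choose $c$ of order $s$ so large that $k_r(\mathfrak L)=k_s(\mathfrak L)$ for all $r\ge s$. By (2), $\delta^ic$ has order $s+i$, so these cocycles are linearly independent.

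They all factor through the image $Q$ of the $\Delta$-homomorphism $(c,\rho):G\to K^d\rtimes\mathbf R(C)$. Thus $Q$ is not a scheme of finite type, whereas $\mathbf R(C)$ is. By $(*)$ we get $Q\cap K^d=K^d$, so $Q=K^d\rtimes\mathbf R(C)$. ∎

## 4. The absolute group

Let $K$ be differentially closed. Iterating the construction of PPV extensions gives a $\{\partial\}\cup\Delta$-field $\Omega\supset F$ with $\Omega^\partial=K$ that contains fundamental matrices for all systems over $F$.

Let $\mathcal R\subset\Omega$ be the ring of elements satisfying a linear $\partial$-equation over $F$. It is the ordinary Picard–Vessiot ring of the family of all systems. It is stable under $\Delta$, contains $\overline F$, and contains fundamental matrices for all systems over $\overline F$. The *absolute PPV group* is
$$\Pi=\operatorname{Spec}(\mathcal R\otimes_F\mathcal R)^\partial .$$
Its underlying scheme is the group in (F4). Its representations correspond to differential modules over $F$, and its LDAG quotients are the PPV groups over $F$. For a finite extension $L/F$, we write $\Pi_L$ for the open subgroup fixing $L$.

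For $S\subset K$ let $F_S=K[x][(x-a)^{-1}:a\in S]$. The finite free differential $F_S$-modules form a full subcategory of the differential modules over $F$. It is closed under subquotients, tensor products, duals and prolongation. It therefore corresponds to a $\Delta$-quotient $\Pi_S=\Pi/I_S$.

**Lemma 4.1.** *Let $V$ be a representation of $\Pi_S$, corresponding to the $F_S$-module $\mathcal V$. Then $H^1(\Pi_S,V)=\mathcal V/\partial\mathcal V$ and $H^2(\Pi_S,V)=0$. If $S$ is finite, $Z^1(\Pi_S,V)$ is finite-dimensional.*

*Proof.* Both sides of the first equality classify extensions of the trivial module by $\mathcal V$. In particular $H^1(\Pi_S,-)$ is right exact.

The comodule $V\otimes\mathcal O(\Pi_S)$ is acyclic and is a union of finite-dimensional subcomodules. So a class in $H^2(\Pi_S,V)$ dies in some finite-dimensional $V'\supset V$. It then comes from $H^1(\Pi_S,V'/V)$, and right exactness shows that it is zero.

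The last assertion is the finiteness of de Rham cohomology of a connection on a curve [De, §II.6]. ∎

**Corollary 4.2.** *For any $K$, every PPV group over $K(x)$ is $H^1$-finite.*

*Proof.* By Proposition 3.1(a) we may assume $K$ differentially closed. The group is a quotient of $\Pi_S$ for a finite $S$, and inflation is injective on $H^1$. ∎

## 5. Realization over an arbitrary field

Here $K$ is arbitrary. If $A\in M_n(F)$ is regular at $0$, its fundamental matrix $Y\in\mathrm{GL}_n(K[[x]])$ with $Y(0)=1$ generates a PPV ring. Write $\operatorname{Gal}(A)\subset\mathrm{GL}_n$ for its group.

**Proposition 5.1.** *Let $G\subset\mathrm{GL}_n$ be $H^1$-finite. Let $A_0\in M_n(F)$ be regular at $0$, with normalized fundamental matrix $Y_0$. Assume:*

(i) *$\operatorname{Gal}(A_0)$ is a finite subgroup of $G$ mapping onto $G/G^\circ$.*

(ii) *For every $s$, the space $\operatorname{Lie}(G_s)\otimes K((x))$ is spanned by matrices $j_s(Y_0^{-1}BY_0)$ with $B\in M_n(F)$ and $Y_0^{-1}BY_0\in\operatorname{Lie}(G)(K((x)))$.*

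*Then there is an $A\in M_n(F)$, regular at $0$, with $\operatorname{Gal}(A)=G$. The Galois actions on $Y$ and $Y_0$ agree modulo $G^\circ$.*

*Proof.* Take $s$ as in Proposition 3.1(b). Put $\mathbf H=G_s$, $\mathfrak h=\operatorname{Lie}\mathbf H$ and $d=\dim\mathfrak h$. If $d=0$, take $A=A_0$. Otherwise choose $B_1,\dots,B_d$ as in (ii) such that the matrices $\widetilde B_i=j_s(Y_0^{-1}B_iY_0)$ form a basis. Multiplying by powers of $x$, we may assume that the $B_i$ are regular at $0$. With $r=d^2$, set
$$A=A_0+\sum_i f_iB_i,\qquad f_i=\sum_{j=1}^r\Big(\frac{c_{ij}}{x-a_j}+\frac{c'_{ij}}{(x-a'_j)^2}\Big).$$
The distinct nonzero rational numbers $a_j,a_j'$ and the rational numbers $c_{ij},c_{ij}'$ are chosen below.

*Step 1: upper bound.* The matrix $Z=Y_0^{-1}Y$ satisfies $Z(0)=1$ and $\partial Z=(\sum f_iY_0^{-1}B_iY_0)Z$. Each $j_k(Z)$ thus solves an equation with matrix in $\operatorname{Lie}(G_k)\otimes K[[x]]$, so it lies in $G_k^\circ$. Hence $Z$ is a point of $G^\circ$.

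To compare Galois groups, we may extend $K$ to a differentially closed field. A Galois automorphism with $Y_0\mapsto Y_0w$ and $Y\mapsto Yg$ sends $Z$ to $w^{-1}Zg$, which must again lie in $G^\circ$. So $g\in wG^\circ$. It follows that $\operatorname{Gal}(A)\subset G$ and that $\operatorname{Gal}(A)$ maps onto $G/G^\circ$.

By the choice of $s$, it remains to make the ordinary Galois group $\mathbf H'$ of $j_s(A)$ contain $\mathbf H^\circ$. This question involves only $\mathbf H$, $j_s(A_0)$ and the $j_s(B_i)$, and no longer involves $\Delta$. These data are defined over a finitely generated field. We embed that field in $\mathbb C$ and work over $\mathbb C$.

*Step 2: choice of the constants.* Take a disc about $0$ on which $j_s(Y_0)^{\pm1}$ and the $\widetilde B_i$ are holomorphic. Choose the $a_j,a'_j$ in this disc, at points where the $\widetilde B_i$ give a basis of $\mathfrak h$. The equation for $\widetilde Z=j_s(Z)$ has residue $X_j=\sum_ic_{ij}\widetilde B_i(a_j)$ at $a_j$. At the double pole $a'_j$ its leading coefficient is $X_j'=\sum_ic'_{ij}\widetilde B_i(a'_j)$.

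Let $g_j\in\mathbf H^\circ$ be the monodromy of $\widetilde Z$ along a simple loop in the disc, based at $0$ and enclosing only the pole $a_j$. It is an entire function of the complex parameters $(c,c')$, and
$$g_j=1+2\pi\sqrt{-1}\,X_j+O(|(c,c')|^2).$$
So $(c,c')\mapsto(g_1,\dots,g_r)\in(\mathbf H^\circ)^r$ is a submersion at the origin, and its image is Zariski dense. Each of the following conditions therefore holds outside the zero set of a nonzero entire function:

- the $\operatorname{Ad}(g_j)$ span the linear span of $\operatorname{Ad}(\mathbf H^\circ)$ in $\operatorname{End}\mathfrak h$;
- the $X_j$ span $\mathfrak h$, and so do the $X_j'$;
- $X_1'$ is not ad-nilpotent in any of the finitely many simple quotients of $\mathfrak h$.

A nonzero entire function cannot vanish at all rational points. Choose rational $(c,c')$ satisfying all three conditions.

*Step 3: the group is full.* Let $\mathbf M$ be the identity component of $\mathbf H'$. Since $g_j\in\mathbf H'$, the first condition shows that $\mathbf H^\circ$ normalizes $\mathbf M$. As $\mathbf H'$ meets every component, $\mathbf M$ is normal in $\mathbf H$. Choose a representation $\rho$ of $\mathbf H$ with kernel $\mathbf M$.

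The Galois conjugates of $\rho(\widetilde Z)$ have the form $\rho(w)^{-1}\rho(\widetilde Z)\rho(g)$, and there are finitely many of them. So $\rho(\widetilde Z)$ is algebraic over $\mathbb C(x)$. Its equation is therefore regular singular, with finite monodromy.

At a double pole of a regular singular system, the leading coefficient is nilpotent. Hence every $d\rho(X_j')$ is nilpotent. By the third condition, $\mathbf H^\circ/\mathbf M$ is solvable. Its Lie algebra is spanned by nilpotent elements, so it is unipotent.

Thus $d\rho(X_j)$ is nilpotent as well, and the local monodromy at $a_j$ is conjugate to $\exp(2\pi\sqrt{-1}\,d\rho(X_j))$. This has finite order only if $d\rho(X_j)=0$. The $X_j$ span $\mathfrak h$, so $\mathbf M=\mathbf H^\circ$. ∎

Matrices $A_0$ come from finite covers. Let $W\subset\mathrm{GL}_n$ be a finite group scheme. Take an irreducible $W$-torsor over $K[x]_{(x)}$ with a $K$-point above $0$. This point embeds its function field $L$ in $K((x))$. The induced $\mathrm{GL}_n$-torsor over the local ring is trivial. This gives an equivariant matrix $Y_0\in\mathrm{GL}_n(L\cap K[[x]])$, which we normalize by $Y_0(0)=1$. Then $A_0=\partial(Y_0)Y_0^{-1}$ has entries in $F$, and $\operatorname{Gal}(A_0)=W$.

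**Proof of Theorem C.** For (1), apply Proposition 5.1 with $A_0=0$.

In (2), Proposition 3.1 and (F3) show that $G$ is $H^1$-finite exactly when $G^\circ$ is perfect. Necessity follows from Corollary 4.2.

For sufficiency, choose a finite subgroup scheme $W$ with $G=WG^\circ$ [Br, Theorem 1.1]. If $G$ is connected, take $W=1$. If $K$ is large, there is a geometrically irreducible $W$-torsor over a neighbourhood of $0\in\mathbb A^1_K$ with trivial fibre at $0$ [Kol, Corollary 1.6]. In either case we obtain $A_0$ satisfying (i).

Since $W$ normalizes $\mathfrak g=\operatorname{Lie}G$, the space $Y_0(\mathfrak g\otimes L)Y_0^{-1}$ has a basis $B_1,\dots,B_e$ in $M_n(F)$. Suppose a linear form over $K((x))$ kills $j_s(\sum k_iY_0^{-1}B_iY_0)$ for all $k_i\in K$. It gives a differential polynomial vanishing on $K^e$. As the derivations are independent, this polynomial is zero [Ko, §II.6]. So the form vanishes on $\operatorname{Lie}(G_s)\otimes K((x))$, which proves (ii). ∎

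We need one more case. Let $\mathbf S$ be an adjoint simple Chevalley group, and let $O$ be its group of pinned automorphisms. Then $O\subset\mathfrak S_3\subset\mathrm{GL}_2(\mathbb Q)$, so $O$ acts faithfully on $C(u)$ by Möbius transformations.

**Lemma 5.2.** *Let $K$ be differentially closed, let $\Gamma\subset O$, and write $C(u)^\Gamma=C(v)$. Then $\mathbf S(K^E)\rtimes\Gamma$ is a PPV group over $K(v)$, with its quotient $\Gamma$ corresponding to the given extension $K(u)/K(v)$.*

*Proof.* The group is $H^1$-finite by (F2). Embed it by the adjoint representation, and translate $v$ so that the cover is unramified over $0$. The construction above gives $Y_0\in\mathrm{GL}_n(C(u))$.

By Hilbert 90, $\operatorname{Lie}(\mathbf S)(K^E)\otimes_CC(u)$ is spanned over $C(u)$ by its $\Gamma$-invariants. These have the form $Y_0^{-1}BY_0$ with $B\in M_n(K(v))$. The map $j_s$ is $C(u)$-linear, so condition (ii) of Proposition 5.1 holds. ∎

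## 6. Embedding problems

From now on $K$ is differentially closed, and $X$ is a set of cardinality $|K|$.

The *free $\Delta$-group* $\mathbf F(X)$ is defined as follows. Its Hopf algebra consists of the matrix coefficients of those $K$-linear representations of the abstract free group on $X$ that are trivial on almost all of $X$. The derivations act on the values of these functions; prolongation shows that they preserve the algebra. A $\Delta$-homomorphism from $\mathbf F(X)$ to an LDAG $G$ is the same as a map $X\to G(K)$ sending almost all elements to $1$. The LDAG quotients of $\mathbf F(X)$ are exactly the DFGGs.

Call a $\Delta$-group *small* if its coordinate ring is $\Delta$-generated by fewer than $|K|$ elements. A $\Delta$-homomorphism from $\Pi$ to a small group factors through some $\Pi_S$ with $|S|<|K|$. In particular, $K\setminus S$ is then infinite.

**Theorem 6.1.** *Let $\alpha:G\to H$ be a surjective $\Delta$-homomorphism. Assume that $H$ is small, that $N=\ker\alpha$ is an LDAG, and that every LDAG quotient of $G$ is a DFGG. Let $P$ be $\Pi$ or $\mathbf F(X)$. Then every surjective $\Delta$-homomorphism $\beta:P\to H$ lifts to a surjective $\Delta$-homomorphism $\phi:P\to G$.*

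### 6.1. Reductions

Choose an LDAG quotient $G'\subset\mathrm{GL}_n$ of $G$ in which $N$ embeds, and put $H'=G'/N$. Then $G=G'\times_{H'}H$, so $G$ is small. Lifting $\beta$ is the same as lifting the composite $\beta':P\to H'$ to $G'$. A lift $\phi$ is surjective if and only if $\phi(\ker\beta)=N$.

If $N_1\subset N$ is a closed $\Delta$-subgroup normal in $G$, we may treat $G/N_1\to H$ and then $G\to G/N_1$. Both satisfy the hypotheses.

The Zariski closure of $N$ in $\mathrm{GL}_n$ has a characteristic series whose factors are finite groups, adjoint semisimple groups, tori and vector groups. Intersect this series with $N$. The semisimple factor can be taken directly below the identity component, and the corresponding factor of $N$ is then Zariski dense in it.

For a closed subgroup $M\subset\mathbf T(K)$, logarithmic differentiation embeds $M/(M\cap\mathbf T(C))$ in a vector group. The identity component of $M\cap\mathbf T(C)$ is a constant torus. So we may assume that $N$ is of one of four types:

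1. a finite group;
2. a closed $\Delta$-subgroup of $K^d$;
3. a constant torus $\mathbf T(C)$;
4. a group as in (F1), where $G$ acts by algebraic automorphisms of $\prod\mathbf S_i$ and permutes the factors transitively.

In type 2, the groups $N_s=j_s(N)$ are finite-dimensional representations of $H'$. The next lemma is the only place where the hypothesis on the quotients of $G$ is used.

**Lemma 6.2.** *In type 2, there is an $s$ with the following property: if $B\subset G$ is a closed $\Delta$-subgroup with $BN=G$ and $j_s(B\cap N)=N_s$, then $B=G$.*

*Proof.* Among the closed $\Delta$-subgroups $B_0$ with $B_0N=G$, choose one with $M=B_0\cap N$ minimal. As $N$ is commutative, $M$ is normal in $G$ and $G/M=(N/M)\rtimes H$. So $Q=(N/M)\rtimes H'$ is an LDAG quotient of $G$, hence a DFGG.

Let $Q_r$ be a prolongation of $Q$ as in Proposition 3.1(b). Choose $s$ such that $N\to Q_r$ factors through $N_s$.

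Given $B$, the group $B\cap N$ is normal in $G$. The subgroup $((B\cap N)M/M)\rtimes H'$ of $Q$ maps onto $Q_r$, so it equals $Q$. Therefore $BM=G$, and $(B\cap B_0)M=B_0$. Thus $(B\cap B_0)N=G$, and minimality gives $M\subset B$. Hence $B=G$. ∎

### 6.2. The case $P=\mathbf F(X)$

In each type there is a finite set $\Sigma\subset N(K)$ such that any closed $\Delta$-subgroup $B\supset\Sigma$ with $BN=G$ equals $G$. In type 2, take $\Sigma$ whose image spans the space $N_s$ of Lemma 6.2. In the other types, take generators of a dense subgroup of $N$, using (F2).

Since $H$ is small, $\beta$ kills infinitely many elements of $X$. Send finitely many of them onto $\Sigma$. Lift the finitely many nontrivial $\beta'(\xi)$, $\xi\in X$, to $G'(K)$. Send all other elements of $X$ to $1\in G'(K)$. This defines a surjective lift.

In the rest of the section, $P=\Pi$.

### 6.3. Finite kernel

Choose an algebraic quotient $\mathbf G$ of the scheme $G$ in which $N$ embeds. Then $G=\mathbf G\times_{\mathbf G/N}H$ as a scheme.

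Choose fewer than $|K|$ representations of $H$ whose coefficients $\Delta$-generate $\mathcal O(H)$. Include among them a faithful representation of $\mathbf G/N$. The intersection $H_1$ of their algebraic kernels is pro-unipotent.

Infinitely many elements of the basis in (F4) are sent by $\beta$ into $H_1$. So there is an algebraic lift $\phi$ whose component in $\mathbf G$ sends finitely many of these elements onto $N$. The image of $\phi$ has finite index in $G$, so it contains the connected group $1\times H_1$. It therefore contains $N$, and $\phi$ is surjective.

For $\delta\in\Delta$, the map $\delta\phi^*-\phi^*\delta$ is a derivation $\mathcal O(G)\to\mathcal O(\Pi)$ vanishing on $\mathcal O(H)$. Since $G\to H$ is étale, it is zero. So $\phi$ is a $\Delta$-homomorphism.

### 6.4. Vector kernel

Take $s$ as in Lemma 6.2. Let $G'_{[r]}$ be the quotient of the scheme $G'$ by $\ker(N\to N_r)$. It is an extension of $H'$ by $N_r$, and $G'=\varprojlim G'_{[r]}$.

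*Step 1: there is an algebraic lift $\psi:\Pi\to G'_{[s]}$ of $\beta'$ with $\psi(\ker\beta)=N_s$.*

Choose $S$ with $|S|<|K|$ and $I_S\subset\ker\beta$. Since $H^2(\Pi_S,N_s)=0$, there is an algebraic lift $\psi_0$ trivial on $I_S$. It suffices to find $c\in Z^1(\Pi,N_s)$ with $c(I_S)=N_s$, and to put $\psi=c\psi_0$.

Write the largest semisimple quotient of $N_s$ as $\bigoplus V_j$, with $V_j$ simple. Let $\mathcal V_j$ be the corresponding $F_S$-modules. Choose distinct $a_j\in K\setminus S$ and $e_j\in\mathcal V_j$ with $e_j(a_j)\ne0$. The element $e=\sum e_j/(x-a_j)$ defines a class in $H^1(\Pi,\bigoplus V_j)$. By Lemma 4.1, applied to $\Pi=\Pi_K$, this class lifts to a cocycle $c$ with values in $N_s$.

The image $c(I_S)$ is a submodule. If it is proper, it is killed by some simple quotient $\pi:N_s\to V$. Then $\pi c$ comes from $\Pi_S$, so
$$\pi(e)\in\mathcal V+\partial(F\otimes\mathcal V).$$
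An element of this set has no simple pole at a point of $K\setminus S$. But $\pi$ is an isomorphism on some $V_j$, so $\pi(e)$ has a simple pole at $a_j$. This contradiction proves Step 1.

*Step 2: the scheme of lifts.* The map $\psi$ factors through $P_1=\Pi_{S_1}$ for a finite set $S_1$, because $\mathcal O(G'_{[s]})$ is finitely generated over $\mathcal O(H')$.

By Lemma 4.1, the algebraic lifts $P_1\to G'_{[r]}$ of $\beta'$ form a nonempty affine space $Z_r$ under the finite-dimensional space $Z^1(P_1,N_r)$. The maps $Z_{r+1}\to Z_r$ are surjective, again because $H^2$ vanishes. Cocycles commute with extension of scalars. Hence the functor sending a $K$-algebra $R$ to the set of algebraic lifts $(P_1)_R\to G'_R$ is represented by the integral domain
$$\mathcal A=\bigcup_r\mathcal O(Z_r).$$
Let $u:\mathcal O(G')\to\mathcal O(P_1)\otimes\mathcal A$ be the universal lift. By universality, $u$ is not defined over any proper subalgebra of $\mathcal A$.

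A lift sends $\ker\beta$ onto $N_s$ exactly when the induced linear map $N_s^*\to\mathcal O(\ker\beta)$ is injective. This is an open condition on $Z_s$, and Step 1 shows that it is nonempty. Choose $0\ne f\in\mathcal O(Z_s)$ whose nonvanishing implies it.

*Step 3: $\mathcal A$ is a $\Delta$-algebra.* Fix $\delta\in\Delta$. Let $R=\mathcal A[\epsilon]/(\epsilon^2)$, made a $K$-algebra by $k\mapsto k+\epsilon\,\delta k$. For any $\Delta$-$K$-algebra $M$, the map
$$M\otimes_KR\to(M\otimes_K\mathcal A)[\epsilon],\qquad b\otimes r\mapsto(b+\epsilon\,\delta b)r$$
is an isomorphism of $R$-algebras. It is natural in $M$ and compatible with tensor products.

Transporting $u[\epsilon]$ through these isomorphisms gives a lift over $R$ that reduces to $u$. This lift is classified by a $K$-algebra map $\mathcal A\to R$ of the form $a\mapsto a+\epsilon D_\delta a$. Thus $D_\delta$ is a derivation extending $\delta$, and comparing coefficients of $\epsilon$ gives
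$$u\circ\delta=(\delta\otimes1+1\otimes D_\delta)\circ u.$$
The commutator $[D_\delta,D_{\delta'}]$ is $K$-linear and kills the coefficients of $u$. These generate $\mathcal A$, so the commutator is zero.

So $\mathcal A$ is a $\Delta$-algebra and $u$ commutes with $\Delta$. Since $\mathcal O(G')$ is finitely $\Delta$-generated, $u$ is defined over a finitely $\Delta$-generated subalgebra, which must be $\mathcal A$.

As $K$ is differentially closed, there is a $\Delta$-algebra map $\mathcal A\to K$ that does not kill $f$. It gives a $\Delta$-lift $\phi$ such that $\phi(\ker\beta)$ maps onto $N_s$. By Lemma 6.2, $\phi$ is surjective.

### 6.5. Torus kernel

The scheme underlying $N=\mathbf T(C)$ is $\mathbf T$, and its characters are $\Delta$-constants. Let $X_*$ be the cocharacter lattice and $\mathfrak t=X_*\otimes K$. The group $\Pi$ acts on $X_*$ through a finite quotient $\Gamma=\operatorname{Gal}(L/F)$ of $H$. For a derivation $D$ of a ring $R$, write $\ell D:X_*\otimes R^\times\to X_*\otimes R$ for the logarithmic derivative. We let $\Pi$ act diagonally on $X_*\otimes\mathcal R$ and $X_*\otimes\mathcal R^\times$.

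We first construct exponentials. Let $y\in X_*\otimes\mathcal R$ be such that $\partial y$ is $\Pi$-invariant, so that $\partial y\in X_*\otimes L$. Choose $z\in X_*\otimes\mathcal R^\times$ with $\ell\partial(z)=\partial y$. The elements $k_i=\ell\delta_i(z)-\delta_iy$ are killed by $\partial$, so they lie in $\mathfrak t$. They satisfy $\delta_jk_i=\delta_ik_j$. After multiplying $z$ by an element of $\mathbf T(K)$, we may thus assume that all $k_i=0$. Then $c_y(\sigma)=\sigma(z)/z$ is a cocycle $\Pi\to\mathbf T$, and
$$\ell\delta_i(c_y)=\delta_i(b_y),\qquad\text{where } b_y(\sigma)=\sigma(y)-y.\tag{3}$$

*A $\Delta$-lift exists.* The scheme $N$ is of finite type, so as in §6.3, (F4) gives an algebraic lift $\psi$. On $G\times_H\Pi$ define the $\mathbf T$-valued cocycle $c(g,\sigma)=g\psi(\sigma)^{-1}$. The cocycles $\ell\delta_i(c)$ vanish on $N$. They therefore descend to $\theta_i\in Z^1(\Pi,\mathfrak t)$, and $\delta_j\theta_i=\delta_i\theta_j$.

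For some finite $S_1$, all $\theta_i$ lie in $Z^1(\Pi_{S_1},\mathfrak t)$. This space is finite-dimensional and stable under $\Delta$. Since $K$ is differentially closed, the integrable linear system $\delta_ib=\theta_i$ has a solution $b$ in it.

As $\operatorname{Spec}\mathcal R$ is a $\Pi$-torsor over $F$, we have $H^1(\Pi,X_*\otimes\mathcal R)=0$. So $b=b_y$ for some $y$, and $\partial y$ is invariant. By (3), the coordinates of $c/c_y$ are $\Delta$-constants. Hence the equation $c=c_y$ defines a closed $\Delta$-subscheme of $G\times_H\Pi$. It is the graph of $\phi_0=c_y\psi$, so $\phi_0$ is a $\Delta$-lift.

*A surjective $\Delta$-lift exists.* Choose $S$ with $|S|<|K|$ and $\phi_0(I_S)=1$. Then $L/F$ is unramified over $K\setminus S$. Let $e_1,\dots,e_d$ be a basis of $X_*$. Choose distinct $a_1,\dots,a_d\in K\setminus S$ and places $p_j$ of $L$ over $a_j$. Choose $h_j\in L$ with a pole at $p_j$ and at no other place over $a_1,\dots,a_d$. Put
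$$f=\sum_{\gamma\in\Gamma}\sum_j\gamma e_j\otimes\gamma h_j .$$
Since $f$ is invariant, (3) gives $\ell\delta_i(c_f)=0$. So $\phi=c_f\phi_0$ is also a $\Delta$-lift.

Suppose a nontrivial character $\chi$ kills $\phi(I_S)=c_f(I_S)$. Let $z$ be the exponential of $f$ constructed above. Then $I_S$ fixes $L\cdot\chi(z)$ pointwise, so this differential $F$-module becomes trivial over each $K((x-a_j))$. Choose $j$ with $\chi(e_j)\neq0$. Then $\partial\chi(f)$ has a pole of order at least $2$ at $p_j$. The equation $\partial w=\partial(\chi(f))w$ has no nonzero Laurent series solution there, which is a contradiction. Hence $\phi(I_S)=N$.

### 6.6. Semisimple kernel

By transitivity we may write $N=N_1^r\subset\mathbf S^r$, with $N_1=\mathbf S(K^E)$. By the remark after (F1), the normalizer of $N_1$ in $\operatorname{Aut}(\mathbf S)(K)$ is $N_1\rtimes O$. Conjugation therefore identifies $G$ with the fibre product of $(N_1\rtimes O)\wr\mathfrak S_r$ and $H$ over $O\wr\mathfrak S_r$.

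Choose $S$ with $|S|<|K|$ and $I_S\subset\ker\beta$. It suffices to lift the induced map $\bar\beta:\Pi\to O\wr\mathfrak S_r$ to a $\Delta$-homomorphism
$$\phi:\Pi\to(N_1\rtimes O)\wr\mathfrak S_r\quad\text{with}\quad\phi(I_S)=N.$$

The stabilizer of the first factor is $\Pi_{F'}$, where $[F':F]=r$. The first component $\bar\beta_1:\Pi_{F'}\to O$ has image $\Gamma=\operatorname{Gal}(L/F')$. Take the system over $K(v)$ given by Lemma 5.2 for $N_1\rtimes\Gamma$.

Call a system *singular* at a place if it has no fundamental matrix over the completion. Our system is nontrivial over $K(u)$, and every connection without singularities on $\mathbb P^1$ is trivial. So it is singular at some $u_0\in\mathbb P^1(K)$. Let $u_1$ be a nonsingular point.

*Step 1: embedding $K(u)$ in $L$.* Fix $a\in K\setminus S$. Let $p_1,\dots,p_r$ be the places of $F'$ over $a$, and choose places $q_i$ of $L$ over them. All these places have completion $K((x-a))$.

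By Hilbert 90, there is $M\in\mathrm{GL}_2(L)$ such that, for every $h\in F'$, the Möbius transform $M\cdot h$ behaves under $\Gamma$ as $u$ does. By weak approximation in $F'$, we can choose $h$ so that $M\cdot h$ takes the value $u_0$ at $q_1$, without ramification, and the value $u_1$ at $q_2,\dots,q_r$.

Setting $u=M\cdot h$ gives a $\Gamma$-equivariant embedding $K(u)\subset L$, with $K(v)\subset F'$. Over $F'$, our system is singular at $p_1$ and nonsingular at $p_2,\dots,p_r$.

*Step 2: the lift.* The derivations $\partial_v=(\partial v)^{-1}\partial$ and $\delta_i^v=\delta_i-\delta_i(v)\partial_v$ of $\Omega$ commute. They make $\mathcal R$ the PPV ring of all systems over $K(v)$. The group of $\mathcal R/K(v)$ contains $\Pi_{F'}$ as an open subgroup. The two $\Delta$-structures on $\Pi_{F'}$ agree, because $\delta_i^v=\delta_i$ on $(\mathcal R\otimes_{F'}\mathcal R)^\partial$.

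Our system thus gives a $\Delta$-homomorphism $\phi_1:\Pi_{F'}\to N_1\rtimes\Gamma$ lifting $\bar\beta_1$. Since $N_1$ is connected, the image of every open subgroup contains $N_1$.

We now induce $\phi_1$ to $\Pi$, working with the $K$-points of an LDAG quotient of $\Pi$ through which all the data factor. Choose $\sigma_i$ taking the first factor to the $i$-th, with $\sigma_1=1$. Identify the factors by means of the pinned automorphisms $\bar\beta(\sigma_i)$. Let $\phi(\sigma)$ map factor $i$ to factor $\sigma(i)$ by $\phi_1(\sigma_{\sigma(i)}^{-1}\sigma\sigma_i)$. This is a $\Delta$-homomorphism lifting $\bar\beta$, and $\phi(\ker\bar\beta)$ projects onto each factor of $N$.

*Step 3: surjectivity.* Let $J$ be the image in the scheme $\Pi$ of the ordinary absolute differential Galois group of $K((x-a))$, for an embedding inducing $p_1$. Then $J\subset I_S$. The conjugates $\sigma_i^{-1}J\sigma_i$ are local groups of $F'$ at the $r$ distinct places over $a$. By Step 1, the image of $J$ in $\mathbf S^r$ is nontrivial and lies in the first factor.

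The Zariski closure of $\phi(I_S)$ therefore meets the first factor nontrivially. This intersection is normalized by $\phi(\ker\bar\beta)$, so it is the whole factor. By transitivity, $\phi(I_S)$ is Zariski dense in $\mathbf S^r$.

By (F1), $\phi(I_S)$ is a product of nontrivial subgroups of the factors $N_1$. Each of them is normal in the simple group $N_1$. Hence $\phi(I_S)=N$. This completes the proof of Theorem 6.1. ∎

## 7. Proofs of Theorems A and B

**Theorem A.** Conditions (2) and (3) are equivalent by Proposition 3.1. For $m=1$ they are equivalent to (4) by Proposition 3.2. Corollary 4.2 gives (1)⇒(3). Theorem 6.1 with $H=1$ gives (2)⇒(1). ∎

**Theorem B.** The statement about PPV extensions follows from Theorem A, Theorem 6.1 and the Galois correspondence. It remains to show that $\Pi\cong\mathbf F(X)$.

Both coordinate rings have cardinality $\kappa=|K|$, and all LDAG quotients of both groups are DFGGs. Enumerate the two rings in order type $\kappa$. We build an increasing chain of isomorphisms between small Hopf $\Delta$-subalgebras, starting with $K$ and taking unions at limit stages.

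At a successor stage, the current isomorphism presents a small group $H$ as a quotient of both groups. Adjoin to $\mathcal O(H)\subset\mathcal O(\Pi)$ a finitely $\Delta$-generated Hopf subalgebra containing the next element of $\mathcal O(\Pi)$. This gives surjections $\Pi\to G\to H$, and the kernel of $G\to H$ is an LDAG. Theorem 6.1 for $\mathbf F(X)$ extends the embedding $\mathcal O(H)\to\mathcal O(\mathbf F(X))$ to an embedding of $\mathcal O(G)$. Then do the same with the roles of the two groups exchanged, using Theorem 6.1 for $\Pi$.

Each step adds finitely many generators, so the subalgebras are small at every stage below $\kappa$. The union of the chain is an isomorphism of Hopf $\Delta$-algebras $\mathcal O(\Pi)\cong\mathcal O(\mathbf F(X))$. ∎
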